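\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\ip{\langle}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Power-law avalanches for stationary activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the stationary state of driven-dissipative activated random walk on an interval, an avalanche started at the center travels distance $m$ with probability at most $Cm^{-\kappa}$. The bound is uniform in the length of the interval, and $\kappa>0$ does not depend on the sleep rate. With the known lower bound of order $1/m$, this places the avalanche tail between two powers at every scale. We deduce polynomial lower bounds on the density fluctuations and on the remixing time. Thus none of the three critical exponents introduced by Johnson, Junge, and Meisel can be zero.
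\end{abstract}

\maketitle

\section{Introduction}

In \emph{activated random walk} (ARW), each particle is either active or asleep. An active particle jumps at rate $1$ to a uniformly chosen neighbor, and if it has its site to itself, it falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle arrives and wakes it. On $\Z$ the model has a critical density $\rho=\rho_{\mathtt{FE}}(\lambda)\in(0,1)$ separating fixation from perpetual activity \cite{Rol20,HRR23}.

The \emph{driven-dissipative} chain lives on $[1,n]$, with sinks at $0$ and $n+1$. (All intervals of sites in this paper are intervals of integers.) At each step an active particle is added, and the system runs until every remaining particle sleeps. The activity during one step is an \emph{avalanche}. The new particle is placed at $\ceil{n/2}$ under \emph{central driving} and at an independent uniform site under \emph{uniform driving}. The stationary law $\pi_n$ does not depend on the driving \cite{LL24}. We view $\sigma\sim\pi_n$ as an element of $\{0,1\}^{[1,n]}$, and we write $|\sigma|$ for its number of particles and $|\sigma(J)|$ for the number in $J$.

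The measure $\pi_n$ is a leading candidate for a self-organized critical state. Its density tends to $\rho$ \cite{HJJ24,For25}, and the chain reaches it as early as this density allows \cite{HJJM25}. Johnson, Junge, and Meisel \cite{JJM26} recently proved that its density fluctuations are $o(n)$, that its avalanches are heavy-tailed, and that it remixes in $o(n)$ steps. These results are all consistent with a degenerate state in which the particle number fluctuates by $O(1)$ and a positive fraction of avalanches cross the whole system. We rule this out by polynomial margins:
\begin{description}
\item[Avalanches] The tail of the avalanche extent is bounded above by a power law, at all scales and uniformly in $n$.
\item[Fluctuations] The number of particles in an interval fluctuates by at least a power of its length.
\item[Remixing] A power of $n$ steps is needed to forget a stationary configuration.
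\end{description}
The three theorems below hold with an absolute constant $\kappa\in(0,1/2]$ and with constants $c,C>0$ depending only on $\lambda$.

\subsection{Avalanches}
Add an active particle at $x$ to $\sigma\sim\pi_n$ and stabilize. The \emph{extent} $X^x$ is the largest distance from $x$ to a site that sees activity.

\begin{thm}\label{thm:main}
For all $n,m\ge1$ and every $x\in[1,n]$ at distance at least $\sqrt n$ from both sinks,
\[
\P_{\pi_n}(X^x\ge m)\le Cm^{-\kappa}.
\]
\end{thm}

A lower bound of order $1/m$ for central avalanches is given in \cite[Theorem~3]{HJJM26}. It is improved to $\omega(1/m)$ for $m\gg\log n$ in \cite[Theorem~1.2]{JJM26}. Hence
\[
c\,m^{-1}\le \P_{\pi_n}\bigl(X^{\ceil{n/2}}\ge m\bigr)\le C\,m^{-\kappa}\qquad\text{for all } 1\le m\le n/2.
\]
The same bounds hold for the number of sites visited. Power-law avalanches are the phenomenon that self-organized criticality was proposed to explain \cite{BTW88}. For the abelian sandpile, power-law bounds in higher dimensions have been proved through the bijection with spanning trees \cite{BHJ17,Hut20}. No such tool is available for ARW, and we know of no published upper bound on this tail that tends to zero.

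\subsection{Fluctuations}
The results of \cite{HJJ24,JJM26} bound the fluctuations of $\sigma$ from above. We bound them from below.

\begin{thm}\label{thm:fluct}
Let $J\subseteq[1,n]$ be an interval of $m$ sites with a middle site at distance at least $\sqrt n$ from both sinks. Then
\[
\max_j\,\P_{\pi_n}\bigl(|\sigma(J)|=j\bigr)\le Cm^{-\kappa}.
\]
In particular, $\Var_{\pi_n}|\sigma|\ge cn^{2\kappa}$ for large $n$.
\end{thm}

\subsection{Remixing}
Let $\mathrm P^\sigma$ be the law of the chain $(\sigma_t)$ started from $\sigma$. By \cite[Theorem~1.3]{JJM26}, a typical stationary configuration is forgotten in $o(n)$ steps.

\begin{thm}\label{thm:remix}
Under central or uniform driving, for all $n,t\ge1$,
\[
\E_{\pi_n}\bigl\|\mathrm P^\sigma(\sigma_t\in\cdot\,)-\pi_n\bigr\|_{\mathrm{TV}}\ge 1-Ctn^{-\kappa}.
\]
\end{thm}

\subsection{Critical exponents}
In \cite[Section~1.4]{JJM26}, the fluctuations of $|\sigma|$, the avalanche tail, and the remixing time are assigned exponents $\alpha$, $\beta$, and $\gamma$. Our results give $\alpha\ge\kappa$, and $\beta,\gamma\ge\kappa$ whenever these two exponents exist. We do not prove that they exist, and our $\kappa$ is far below the expected value. Simulations of the Manna model give $\beta\approx0.26$ \cite{HPC11}. Physicists relate such exponents to a pinned elastic line, whose roughness exponent is predicted to be $1+1/4$ \cite{GDM16,SW23}.

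\subsection{Proof sketches}
We study \emph{barriers}, which are functions satisfying the stability inequalities of an odometer. They are a variant of the stable odometers of Hoffman, Johnson, and Junge \cite{HJJ24}, and the shift invariance in Lemma~\ref{lem:line} comes from their layer percolation. Gluing local barriers is a standard method in interface pinning \cite{DDS11,BT15}. As in the analysis of critical oriented percolation in \cite{DTT18}, we define a scale through crossing probabilities: $m\,w(m)$ is the height that a barrier at density $\rho$ needs in order to cross an interval of length $m$.

\subsubsection*{Growth of $w$}
The first task is to show that $w$ grows polynomially. Suppose it stays of order $t$ over a long range of scales. Near a typical site, the lowest barrier then has a lower competitor at most scales, each unstable only at that site and only by $O(t)$ particles. We resample a short interval around the site. Each competitor has a nearly independent chance of finding room there for many more than $t$ particles. One of them is likely to succeed, and this would make $\rho$ subcritical.

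\subsubsection*{Theorem~\ref{thm:main}}
Growth of $w$ forces distinct locally minimal barriers to lie far apart, so a tube contains few of them. When many particles are added one at a time at $x$, only a few of the additions can dislodge one of these barriers. By shift invariance, a single addition is unlikely to dislodge any of them. This conclusion is independent for well-separated sites $x$, so it holds at most sites of whichever tube the stationary state selects. We pass from most sites to a given site by approximate translation invariance, a strategy used in \cite{HRS26} for the point-source model.

\subsubsection*{Theorems~\ref{thm:fluct} and~\ref{thm:remix}}
A short avalanche increases the particle count by exactly one. Both theorems follow from this and stationarity.

\section{Setup and notation}\label{sec:setup}

Write $\pi_V$ for the stationary law on an interval $V$. Let $G_V(x,\cdot)$ be the Green's function of simple random walk killed outside $V$, so that $\frac12\Delta G_V(x,\cdot)=-\delta_x$ on $V$, where $\Delta F(z)=F(z+1)-2F(z)+F(z-1)$. The \emph{length} of $[a,b]$ is $b-a$, and $\|\cdot\|$ is the supremum norm. Until Section~\ref{sec:main}, the constants $c,C$ are absolute.

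We use the sitewise construction, with its abelian and least-action properties \cite[Section~2]{Rol20} and its strong Markov property \cite[Proposition~4]{LS21}. We also use four known results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:exact} A configuration with at least one active particle at each site of $V$ stabilizes to a sample from $\pi_V$ \cite[Theorem~2.1]{LL24}.
\item\label{F:restrict} The odometer and final configuration of a stabilization, restricted to a subinterval $J$, are those obtained by stabilizing $J$ alone after adding at its ends all the particles that ever enter it \cite[Lemma~3.1]{JJM26}.
\item\label{F:reg} For each $\epsilon>0$, with $\pi_n$-probability tending to $1$, every subinterval of length at least $\epsilon n$ has density within $\epsilon$ of $\rho$ \cite[Theorem~1.1]{JJM26}.
\item\label{F:mean} A stationary avalanche on $V$ started at $x$ makes on average $G_V(x,z)$ jumps from $z$ \cite[Proposition~5.8]{JJM26}.
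\end{enumerate}

\subsection{Barriers}
For $k\ge1$, let $\iota_x(k)\in\{\mathtt{left},\mathtt{right}\}$ be the $k$th jump instruction at $x$. For $k\ge0$, let the \emph{mark} $\mu_x(k)$ be $1$ if a sleep instruction occurs after jump $k$ and before jump $k+1$, and $0$ otherwise. These variables are independent, and the marks have mean $\lambda/(1+\lambda)$. Extend both sequences to $k\in\Z$ by independent copies, except that $\iota_x(0)=\mathtt{left}$. The data at $x$ form \emph{column} $x$, and all the columns form the \emph{environment} $\omega$.

Let $\Lf_x,\Rt_x\colon\Z\to\Z$ be the signed counts of left and right instructions. Thus $\Lf_x(0)=0$, $\Lf_x(k)-\Lf_x(k-1)=\1\{\iota_x(k)=\mathtt{left}\}$, and $\Rt_x(k)=k-\Lf_x(k)$. For $u\colon[a,b]\to\Z$, define the \emph{flows} $\varphi_u$ and their differences by
\[
\varphi_u(x)=\Lf_{x+1}(u(x+1))-\Rt_x(u(x)),\qquad Du(x)=\varphi_u(x)-\varphi_u(x-1).
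\]
Then $Du(x)$ is the net number of particles that $u$ sends to $x$. A \emph{load} is an integer-valued function $\xi$ on sites. We call $u$ \emph{stable} for $\xi$ at an interior site $x$ if $\xi(x)+Du(x)\le\mu_x(u(x))$. It is a \emph{$\xi$-barrier} if it is stable at all interior sites. Three facts are used throughout.

\begin{description}
\item[Gluing] Take barriers on overlapping intervals and extend each by $+\infty$. Their minimum is stable at every site where it is attained by a barrier having that site in its interior. This holds because $Du(x)$ is nondecreasing in $u(x\pm1)$.
\item[Comparison] If $u(a)\le u'(a)$ and $\varphi_u<\varphi_{u'}$ on $[a,b-1]$, then $u<u'$ on $[a+1,b]$. This follows by induction from left to right.
\item[Least action] For $\xi\ge0$, the number of jumps made in stabilizing the active configuration $\xi$ on $[a+1,b-1]$ is the least nonnegative $\xi$-barrier on $[a,b]$. To see that it lies below any such barrier $u$, consider the first legal jump that would exceed $u$, say at $x$. Stability of $u$ forces the particle at $x$ to be alone and $\mu_x(u(x))=1$, so that particle is already asleep. The same holds with prescribed nonnegative endpoint values, if we add the particles that the endpoints send in.
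\end{description}

\subsection{Lines}
The \emph{line} on $[a,b]$ with \emph{anchor} $j\in\Z$ and flows $v_x\in\Z$ is the unique $g$ with $\Lf_a(g(a))=j$, $\varphi_g(x)=v_x$, and $\iota_x(g(x))=\mathtt{left}$ for all $x$. It is built from left to right and is nondecreasing in $j$ and $v$. Its \emph{mean} is $\bar g(x)=2j+2\sum_{a\le z<x}v_z$. A line is \emph{straight} if its flow is constant and \emph{horizontal} if its flow is zero. A line with nonincreasing flows that is nonnegative at two sites is nonnegative between them, since once it turns negative it stays negative.

Let $\theta_g\omega$ be the environment with column $x$ shifted down by $g(x)$. A load $\xi$ is a \emph{rounding} of a real function $\zeta$ if $|\sum_{x\in J}(\xi-\zeta)(x)|\le1$ for every interval $J$.

\begin{lemma}\label{lem:line}
Let $I$ be an interval of length at most $m$, and let $g$ be a line on $I$.
\begin{enumerate}[(a)]
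\item The environment $\theta_g\omega$ on $I$ has the original law. This remains true given the columns left of $I$, even if the anchor and flows depend on them. Moreover, $u$ is a $(\xi+Dg)$-barrier in $\theta_g\omega$ if and only if $g+u$ is a $\xi$-barrier in $\omega$. Adding $g$ to a line of $\theta_g\omega$ gives a line of $\omega$.
\item For $y>0$, we have $\P(\|g-\bar g\|>y)\le2\exp\bigl(-cy^2/(m(\|\bar g\|+y))\bigr)$.
\item Let $\xi,\xi'$ be roundings of $\zeta,\zeta'$, and let $F\colon I\to\mathbb R$ satisfy $\zeta+\frac12\Delta F\le\zeta'$. The anchor and flows can be chosen so that $\|\bar g-F\|\le8m$ and $\xi+Dg\le\xi'$, with equality if $\zeta+\frac12\Delta F=\zeta'$.
\end{enumerate}
\end{lemma}

We call the line in (c) the line \emph{fitted} to $F$.

\begin{proof}
Put $j_x=\Lf_x(g(x))$, which is determined by the columns left of $x$. The gaps between left instructions are i.i.d., so shifting a column to its $j$th left instruction preserves its law. Flows add under shifts, and (a) follows.

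Given the earlier columns, $Y_x=g(x)-2j_x$ is, up to sign, a centered sum of $|j_x|$ geometric variables. Since $j_{x+1}=j_x+Y_x+v_x$, we have $g(x)-\bar g(x)=Y_x+2\sum_{z<x}Y_z$. Until the partial sums of $Y$ leave $[-y/2,y/2]$, we have $|j_x|\le\|\bar g\|+y$. The conditional mean of $e^{sY_x}$ is then at most $\exp(Cs^2(\|\bar g\|+y))$ for $|s|\le c$, and the exponential martingale bound gives (b).

For (c), take $j=\floor{F(\min I)/2}$ and, with sums over interior sites,
\[
v_x=\Bigl\lfloor \tfrac12\bigl(F(x+1)-F(x)\bigr)-\sum_{z\le x}(\zeta'-\zeta)(z)\Bigr\rfloor+\sum_{z\le x}(\xi'-\xi)(z).
\]
The first term is nonincreasing in $x$, and it is constant in the case of equality.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $m=b-a$ and let $t,A\ge1$ be integers. With probability at least $1-CA^2e^{-ct/A}$, the following holds for all $u\colon[a,b]\to\Z$ and $v\in\mathbb R$. If $\|\varphi_u-v\|\le t$ and two of $|u(a)|$, $|u(b)|$, $m|v|$ are at most $Atm$, then $|u(x)-u(a)-2v(x-a)|\le Ctm$ on $[a,b]$.
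\end{lemma}

\begin{proof}
With this probability, every straight line with anchor $itm$ and flow $jt$, where $|i|,|j|\le20A$, is within $tm$ of its mean. Comparison with these lines first gives $|u(a)|,m|v|\le16Atm$. It then traps $u$ between two of them whose anchors differ by $O(tm)$ and whose flows are $v+O(t)$.
\end{proof}

\subsection{Crossing estimates}
Fix a large absolute integer $w_*$.

\begin{lemma}\label{lem:stack}
Let $I$ have length at most $m$, and let $h\ge w_*m$ be an integer. Suppose that for some rounding $\xi'$ of $\zeta'$, with probability at least $1/2$ there is a $\xi'$-barrier on $I$ with values in $[0,h]$. Let $\xi$ be a rounding of $\zeta$, and suppose $\zeta+\frac12\Delta F\le\zeta'$ and $\|F\|\le10y$. Then with probability at least $1-Ce^{-cy/h}$ there is a $\xi$-barrier on $I$ within $y$ of $F$.
\end{lemma}

\begin{proof}
We may assume $y\ge6h$. Let $g_i$ be the horizontal line with anchor $ih$. The strips of environment between consecutive lines are i.i.d.: each has $h$ left instructions in the first column, and its number of right instructions in one column is its number of left instructions in the next. Say that strip $i$ succeeds if $g_{i+1}-g_i>h$ on $I$ and $\theta_{g_i}\omega$ has a $\xi'$-barrier with values in $[0,h]$. This event depends only on that strip. By Lemma~\ref{lem:line}(b), it has probability at least $1/4$ if $w_*$ is large.

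Let $r=\floor{y/(6h)}$. Except with probability $Ce^{-cr}$, one of the first $r$ strips succeeds and $g_r\le y/2$. This gives a $\xi'$-barrier with values in $[0,y/2]$. Apply this in the environment shifted by the line fitted to $F$, which is within $y/2$ of $F$ except with probability $2e^{-cy/m}$.
\end{proof}

Call $\zeta$ \emph{$(m,h)$-passable} if $h\ge2w_*m$ and, for every $i$, some rounding of $\zeta$ has a barrier on $[(i-1)m,(i+1)m]$ with values in $[0,h]$ with probability at least $1/2$.

\begin{lemma}\label{lem:long}
Let $\zeta$ be $(m,h)$-passable, $K\ge2$, and $r\ge C\log K$. For every $i$, every rounding of $\zeta-rh/(4m^2)$ has a barrier on $[im,(i+2K)m]$ with values in $[0,rh]$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $i<j<i+2K$, apply Lemma~\ref{lem:stack} on $[(j-1)m,(j+1)m]$ with $F(x)=\frac{rh}4(1+(x/m-j)^2)$ and $y=rh/8$. Each resulting barrier is at most $3rh/8$ at its center and at least $3rh/8$ at its ends, so they glue. They all exist except with probability $CKe^{-cr}$.
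\end{proof}

A load is \emph{flat} if it is a rounding of the constant $\rho$. Fix the flat load $\eta(x)=\floor{\rho x}-\floor{\rho(x-1)}$. Let $h(m)$ be the least integer $h\ge w_*m$ such that, with probability at least $1/2$, there is an $\eta$-barrier on $[0,m]$ with values in $[0,h]$. The function $h$ is nondecreasing. Set
\[
w(m)=h(m)/m,\qquad W(m)=\max_{m'\le m}w(m').
\]

\begin{lemma}\label{lem:gauss}
Let $m,s\ge2$ and $\tau\ge\max(w(m),s^2)$. Any flat load on an interval of length at most $sm$ has a barrier with values in $[0,C\tau ms^2\log s]$ with probability at least $1-Ce^{-cs^2}$.
\end{lemma}

\begin{proof}
The constant $\rho$ is $(\floor{m/2},h)$-passable with $h=\ceil{\tau m}$. Apply Lemma~\ref{lem:long} with $K=2s$ and $r=\ceil{C\log K}$. Then apply Lemma~\ref{lem:stack} with $rh$ in place of $h$, taking $y=Crhs^2$ and a concave parabola $F$ with values in $[y,2y]$ that makes up for the loss of density.
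\end{proof}

\section{Estimates on the stationary state}\label{sec:stationary}

We start with a version of the union bound behind \cite[Theorem~1.1]{JJM26} whose cost per block does not depend on $n$.

\begin{lemma}\label{lem:product}
If $[1,n]$ is partitioned into intervals $J_1,\dots,J_N$, then for every configuration $\tau$,
\[
\pi_n(\tau)\le(n+1)\prod_{i=1}^N(|J_i|+1)\,\pi_{J_i}(\tau|_{J_i}).
\]
In particular, the marginal of $\pi_n$ on a subinterval $J$ is at most $(n+1)^4\pi_J$.
\end{lemma}

\begin{proof}
Order the blocks from left to right, and stabilize one active particle per site. Let $a_i$ and $b_i$ count the entries into $J_i$ from the left and from the right, and let $b_0\in[0,n]$ count the particles reaching the left sink. By \ref{F:restrict}, stabilizing $J_i$ with these inputs produces $\sigma|_{J_i}$, ejects $b_{i-1}$ particles to the left, and ejects $a_{i+1}$ to the right. Since $a_1=0$, each $a_i$ is determined by the earlier $b_j$ and the earlier blocks of the environment.

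Take a union bound over $b_0,\dots,b_N$, summing over $b_N$ first. For fixed inputs $a,b$ to a block $J$, we can walk the inputs out of $J$ before stabilizing the rest. The left output is then a $\Bin(b,q)$ variable, where $q=1/(|J|+1)$, plus a term whose joint law with the final configuration does not depend on $b$. The binomial variable is independent of both. Since $\sum_b\P(\Bin(b,q)=j)=1/q$ for $j\ge0$, the sum over $b_i$ contributes at most $(|J_i|+1)\pi_{J_i}(\tau|_{J_i})$.
\end{proof}

The next lemma adapts Forien's monotonicity argument \cite{For25} to weighted counts. Write $\ip{G,\xi}=\sum_xG(x)\xi(x)$.

\begin{lemma}\label{lem:dom}
Let $V=[a+1,b-1]$ and $G=G_V(x,\cdot)$ for some $x\in V$. Suppose $\xi\ge0$ has a barrier on $[a,b]$ with values in $[0,R]$ with probability at least $1-\delta$. Then for $0\le z\le\ip{G,\xi}-2R$,
\[
\pi_V\bigl(\ip{G,\sigma}\le z-1\bigr)\le z\bigl(\delta+e^{-R/(18|V|)}\bigr).
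\]
\end{lemma}

\begin{proof}
Let $\tau$ be the stabilization of $\xi$. During the stabilization, the $G$-weighted particle count plus the number of jumps from $x$ is a martingale with increments at most $3$. If the barrier exists, there are at most $R$ jumps from each site. By Azuma's maximal inequality, $\P(\ip{G,\tau}<z)\le\delta+e^{-R/(18|V|)}$.

Now let $u$ be the odometer stabilizing $\xi+\1_V$. Its final configuration $\sigma$ has law $\pi_V$. We can also stabilize $\xi+\1_V$ by forcing the added particles to the sinks and then stabilizing $\xi$. Let $u_s$ be the odometer after $s$ steps of this procedure. It ends above $u$, at a configuration distributed as $\tau$. Each step either leaves $\max(u,u_s)$ unchanged or reads an unused instruction. Since $G$ is superharmonic, $\ip{G,\xi+\1_V+D\max(u,u_s)}$ is a supermartingale starting from $\ip{G,\sigma}$. It has bounded increments and an integrable number of steps. Optional stopping and Jensen's inequality give $\E(z-\ip{G,\sigma})_+\le\E(z-\ip{G,\tau})_+$, and the lemma follows.
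\end{proof}

Combining Lemmas~\ref{lem:stack} and~\ref{lem:dom}, for $|V|<m$ and $r\ge1$ we have
\begin{equation}\label{eq:deficit}
\pi_V\bigl(\ip{G_V(x,\cdot),\sigma-\rho}<-r\,h(m)\bigr)\le Cm^2e^{-cr}.
\end{equation}

\begin{lemma}\label{lem:criterion}
There is an absolute constant $C_*$ such that if $\zeta$ has period $m$ and is $(m,h)$-passable, then its average is at most $\rho+C_*h/m^2$.
\end{lemma}

\begin{proof}
Iterate Lemma~\ref{lem:long} with $r=K$ a large constant. This shows that $\zeta-\epsilon_i$ is $(K^im,K^ih)$-passable for some $\epsilon_i\le C_*h/m^2$, where $C_*=K/2$. Let $\rho'$ be the average of $\zeta$ minus $C_*h/m^2$, and suppose $\rho'>\rho$. There is a periodic $F$ with $\rho'+\frac12\Delta F\le\zeta-\epsilon_i$ for all $i$. For large $M=K^im$, Lemma~\ref{lem:stack} then gives the load $\floor{\rho'x}-\floor{\rho'(x-1)}$ a barrier on $[-M,M]$ with values in $[0,M^{3/2}]$, except with probability $o(M^{-2})$. By Lemma~\ref{lem:dom}, the stationary state on $[1-M,M-1]$ satisfies $M^{-2}\sum_x(M-|x|)\sigma(x)\ge\rho'-o(1)$ with probability tending to $1$. This contradicts \ref{F:reg}.
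\end{proof}

We also need crude upper bounds with a power saving. The scheme of the proof, in which martingale concentration is used to bound a rate of convergence, is familiar from first-passage percolation \cite{Ale97}.

\begin{prop}\label{prop:rate}
For large $n$, we have $\pi_n(|\sigma|>\rho n+3n^{0.95})\le Ce^{-cn^{0.1}}$ and $w(n)\le Cn^{0.975}$.
\end{prop}

\begin{proof}
Let $Q\in[0,n]$ be the maximum of $\varphi_u(n)$ over barriers $u$ on $[0,n+1]$ for the zero load with $u(0)=0$ and $\varphi_u(0)\le0$. A maximizer has all its flows in $[-n,n]$. A minimal maximizer has $Du\in\{0,1\}$, since $u(x)$ can be lowered wherever $Du(x)<0$.

\emph{Concentration.} Divide $[1,n]$ into blocks of $m=\ceil{n^{0.8}}$ columns, the last possibly shorter, and consider the block $[a+1,b]$. Given an environment $\omega'$, let $g$ be its line on $[b+1,n+1]$ with anchor $C_1m^2$ and flow $-3C_1m$, for a large integer $C_1$. Form $\omega$ from $\omega'$ by resampling the block and shifting the later columns by $g$. Let $u$ be a minimal maximizer in $\omega$. Let $f$ equal $u$ on $[0,a]$ and continue in $\omega'$ with constant flow $\varphi_u(a)$.

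If $b+m\ge n$, then $f$ shows that $Q(\omega')\ge Q(\omega)-2m$. Otherwise, the following holds except with probability $e^{-n^{0.3}}$. By comparison with lines of flow $\pm(n+1)$, we have $\|u\|,\|f\|\le4n^2$. Lemma~\ref{lem:uniform}, applied in both environments, then gives $|u-f|\le Cm^2$ on $[a,b+m+1]$. Hence $f\le g+u$ at $b+1$ and $f\ge g+u$ at $b+m+1$. Gluing $f$ to $g+u$ gives $Q(\omega')\ge Q(\omega)-3C_1m$.

The columns after $b$ have the original law in each of $\omega$ and $\omega'$, given the earlier columns of both. So the values of the Doob martingale of $Q$ after this block, in the two environments, differ by at most $Cm$ except with probability $e^{-n^{0.25}}$. These values are conditionally i.i.d.\ given the earlier blocks. Each martingale increment is therefore at most $Cm$ in absolute value, except with probability $Cne^{-n^{0.25}}$. Truncating the increments and applying Azuma's inequality,
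\begin{equation}\label{eq:Q}
\P\bigl(|Q-\E Q|>n^{0.95}\bigr)\le Ce^{-cn^{0.1}}.
\end{equation}

\emph{Lower bound on $\E Q$.} Take the odometer stabilizing $\1_{[1,n]}$, and subtract the line $g$ with anchor $0$, the same initial flow, and $Dg=-1$. The result competes for $Q(\theta_g\omega)$ and has final flow $|\sigma|$. There are $n+1$ possible initial flows, so
\begin{equation}\label{eq:S}
\pi_n\bigl(|\sigma|>\E Q+n^{0.95}\bigr)\le Ce^{-cn^{0.1}}.
\end{equation}
Apply Lemma~\ref{lem:product} with $N$ blocks of $n$ sites. With probability tending to $1$ as $N\to\infty$, at most $Nn^{-0.05}$ blocks hold more than $\E Q+n^{0.95}$ particles. By \ref{F:reg}, $\E Q\ge\rho n-2n^{0.95}$.

\emph{Conclusion.} Let $q=\floor{\E Q-n^{0.95}}$ and $\rho'=q/n$. Build a barrier for the zero load on $[0,n^2]$ from $n$ successive maximizers. Having reached column $a=in$, take the next maximizer in the environment shifted by the straight line from $a+1$ with anchor $\Rt_a(u(a))+iq$ and flow $iq$. By \eqref{eq:Q}, with high probability each stage gains at least $q$ in flow, so each junction is stable. This barrier satisfies $|\varphi_u(x)-\rho'x|\le2n$.

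Run this construction in the environment shifted by the line with anchor $0$ and flows $-\floor{\rho'x}$. We get a barrier for a rounding of $\rho'$ with flows in $[-3n,3n]$. By comparison, it is bounded by $8n^3$ with high probability. After a further shift by a horizontal line, its values lie in $[0,20n^3]$. Lemma~\ref{lem:criterion} now gives $\rho'\le\rho+C/n$, which together with \eqref{eq:S} proves the first claim. Since $\rho'\ge\rho-4n^{-0.05}$, Lemma~\ref{lem:stack} with a concave parabola gives $h(n^2)\le Cn^{3.95}$. This proves the second.
\end{proof}

\section{Tracking a least barrier}\label{sec:track}

A least barrier chooses its own route, so a likely event need not occur along it. We show that such events do occur along most of it. Let $\gamma$ be one of the following $\eta$-barriers on $[0,L]$.
\begin{enumerate}[(I)]
\item The least nonnegative $\eta$-barrier.
\item The \emph{stationary barrier} $\gamma=\gamma_0-g_0$. Here $\gamma_0$ counts the jumps made in stabilizing $L$ active particles per site on $[1,L-1]$, and $g_0$ is the line with anchor $0$, initial flow $0$, and $Dg_0=\eta-L$. In this case we write $\omega$ for the environment after shifting by $g_0$. Note that $\eta+D\gamma=\sigma\sim\pi_{L-1}$.
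\end{enumerate}
Both barriers have the following property.
\begin{enumerate}[label=($\star$)]
\item\label{star} If $f$ is a straight line with $f\ge\gamma$ at $a$ and at $b$, and $\theta_f\omega$ has an $\eta$-barrier on $[a,b]$ with values in $[0,y]$, then $\gamma\le f+y$ on $[a,b]$.
\end{enumerate}
Indeed, $f$ in case (I) and $g_0+f$ in case (II) have nonincreasing flows, so they are nonnegative on $[a,b]$. Gluing and least action give the claim.

Fix integers $m,t\ge1$ with $w(7m)\le t$, and fix $B\ge1$. For each $x$, let $E_x$ be an event of probability at least $1-e^{-B}$ that depends on the columns in $[x-2m,x+2m]$. Call $x$ \emph{framed} if there is a straight line $f$ on this interval with $\|\gamma-f\|\le Btm$ and $\theta_f\omega\in E_x$.

\begin{lemma}\label{lem:track}
Let $0=x_0<\dots<x_N=L$ have gaps equal to $m$, except that the first and last gaps lie in $[m,2m]$. In case (I), with probability at least $1-2e^{-N}$, all but $CN/B+10$ of the $x_i$ are framed. In case (II) the same holds with probability at least $1-Ce^{-cL^{0.1}}$, provided that $L$ is large and $L\ge m^{100}$.
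\end{lemma}

\begin{proof}
Build a line $g$ from anchor $0$. On $[x_{i-1},x_i]$, give it flow $tv_i$, where $v_i$ is the least integer for which $g(x_i)\ge\gamma(x_i)$. Let $g_i^-$ be the alternative continuation from $x_{i-1}$ with flow $t(v_i-1)$. Then
\begin{equation}\label{eq:sandwich}
g_i^-(x_i)<\gamma(x_i)\le g(x_i).
\end{equation}
Call $(v_1,\dots,v_N)$ the \emph{code}, and put $s_i=v_i-v_{i+1}$ and $S=\sum_i(s_i)_+$.

We may restrict attention to codes with $v_N-v_1\le N$ and $|v_1|\le S+e^N$. In case (I) this holds because $v_N\le0\le v_1$. In case (II), the flows of $\gamma$ change by at most $1$ per site. Comparison gives $|tv_1-\varphi_\gamma(0)|\le2m+1+t$ and $tv_N\le\varphi_\gamma(L-1)+2m+1+t$. We have $0\le\varphi_\gamma(0)\le L^2$ and $\varphi_\gamma(L-1)-\varphi_\gamma(0)\le|\sigma|-\rho(L-1)+1$, so Proposition~\ref{prop:rate} applies. The codes we have kept satisfy $\sum_i|s_i|\le2S+N$. Hence for each $\epsilon>0$,
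\begin{equation}\label{eq:codes}
\sum_{\text{codes}}e^{-\epsilon S}\le C(\epsilon)^N.
\end{equation}

Fix a code, and suppose $s=s_i\ge24$. Let $f$ be the straight line on $[x_{i-1},x_{i+1}]$ that starts at $g(x_{i-1})$ and has flow $tv_i-\floor{st/4}$. In $\theta_f\omega$, the mean of $g_i^--f$ at $x_i$ is at least $stm/3$, and the mean of $g-f$ at $x_{i+1}$ is at most $-stm/2$. By Lemmas~\ref{lem:line} and~\ref{lem:stack}, except with probability $Ce^{-cs}$ we have $g_i^-(x_i)\ge f(x_i)+stm/4$ and $g(x_{i+1})\le f(x_{i+1})$, and $\theta_f\omega$ has a barrier with values in $[0,stm/4]$. By \ref{star} and \eqref{eq:sandwich}, this cannot happen for the true code. The estimate holds given the columns left of $x_{i-1}$. Using the best residue class of indices modulo $3$, a given code is the true one with probability at most $C^Ne^{-cS}$. By \eqref{eq:codes}, there is an absolute $A$ such that $S\le AN$ except with probability $e^{-N}$, and at most $C^N$ codes satisfy this bound.

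Fix one of these codes. We may assume $B$ is large, and we put $y=\floor{B/35}tm$. For a small constant $c_0$, all but $CN/B+10$ indices $i$ satisfy $6\le i\le N-3$ and $|s_j|\le c_0B$ for $|j-i|\le4$. For such $i$, let $f$ be the straight line on $[x_{i-5},x_{i+2}]$ that starts at $g(x_{i-5})$ and has flow $tv_i$. Consider the following conditions on $\theta_f\omega$.
\begin{enumerate}[(a)]
\item The event $E_{x_i}$ occurs.
\item The lines $g-f$ and $g_j^--f$ are within $y$ of $0$ at $x_j$, for $i-4\le j\le i+2$.
\item The straight lines on $[x_{i-4},x_{i+2}]$ with means $2y$ and $2y-6y(x-x_{i-4})/m$ are within $y$ of their means, and the environment shifted by either has a barrier with values in $[0,y]$.
\end{enumerate}
Given the earlier columns, these fail with probability at most $Ce^{-cB}$. Split the indices by residue modulo $8$ and take a union bound over codes and sets of indices. Except with probability $e^{-N}$, the conditions fail at no more than $CN/B$ indices of any code.

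Suppose they hold at $i$ for the true code. By \eqref{eq:sandwich}, $|\gamma-f|\le y$ at $x_{i-4},\dots,x_{i+2}$. The first line in (c) and \ref{star} give $\gamma-f\le4y$ between these points. The second line is at least $\gamma-f$ at $x_{i-4}$ and at most $-3y$ at $x_{i-3}$. By \ref{star}, it cannot be at least $\gamma-f$ at any later site. Hence $\gamma-f\ge-35y$ on $[x_{i-2},x_{i+2}]$, and $x_i$ is framed.
\end{proof}

Averaging over the choice of $x_1$ gives an absolute integer $C_0\ge1$ such that in case (I),
\begin{equation}\label{eq:avg}
\text{if $L\ge Bm$, a uniform site of $[L/3,2L/3]$ is framed with probability at least $1-C_0/B$.}
\end{equation}

\section{Superlinear growth of barriers}\label{sec:growth}

\begin{prop}\label{prop:growth}
There is an absolute constant $K$ such that, for every $\lambda$, we have $W(Km)>2W(m)$ for all large $m$.
\end{prop}

\subsection{Competitors}
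We first show that an upper bound on $W$ over many scales yields many functions that are barriers except at one site.

\begin{lemma}\label{lem:ties}
There is an absolute integer $B$ with the following property. Let $\ell,Q\ge1$ and $L=B^Q\ell$, and let $t\ge W(3L)$ be an integer. For each flat load $\eta^*$ on $[-2\ell,2\ell]$, let $E(\eta^*)$ be an event on these columns of probability at least $1-e^{-B}$. Then for some flat load $\eta'$, with probability at least $0.9$ there are $\ceil{Q/2}$ triples $(u,g,\eta^*)$ such that:
\begin{enumerate}[(a)]
\item $u\colon[-L,L]\to[tL,BtL]$ is stable for $\eta'$ at every interior site other than $0$;
\item $g$ is a line on $[-2\ell,2\ell]$ with $\|u-g\|\le Bt\ell$ and $\theta_g\omega\in E(\eta^*)$, and $\eta'+Dg=\eta^*+T'\delta_0$ for some $T'\in[0,Bt]$;
\item the lines $g$ are ordered, with gaps at least $Qt\ell$ at every site.
\end{enumerate}
\end{lemma}

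\begin{proof}
Put $B_1=200C_0$ and $B_2=\ceil{3C_0e^{B_1}}$. By Lemma~\ref{lem:stack}, there is an absolute $A$ such that for each $m\le L$, the least nonnegative $\eta$-barrier on $[0,3m]$ is at most $Atm$ except with probability $e^{-B_1}/3$. Let $T'$ be a large absolute multiple of $t$, and set $m_i=100^iB_2Q\ell$ for $1\le i\le Q$. The constant $B$ is chosen last, and it ensures $B_1m_Q\le L$.

Fix $m=m_i$. Apply \eqref{eq:avg} on $[0,3m]$ at scale $\ell$, with constant $B_2$ and with translates of the given events. Move the best site of $[m,2m]$ to the origin. This gives a flat load $\eta^*$ such that, with probability at least $1-\frac23e^{-B_1}$, there are an $\eta^*$-barrier $\gamma'\colon[-m,m]\to[0,Atm]$ and a straight line $g'$ on $[-2\ell,2\ell]$ with $\|\gamma'-g'\|\le B_2t\ell$ and $\theta_{g'}\omega\in E(\eta^*)$.

Given any flat load $\xi$, let $q$ be the line fitted to $T'(|z|-m/2)$ with $\xi+Dq=\eta^*+T'\delta_0$. It is within $T'm/8$ of this function except with probability $e^{-B_1}/3$. Apply the previous paragraph in $\theta_q\omega$, and put $u_i=q+\gamma'$ and $g_i=q+g'$. With probability at least $1-e^{-B_1}$, we obtain a pair satisfying (b) for the load $\xi$, with $u_i$ stable away from $0$ and
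\begin{equation}\label{eq:V}
u_i(\pm m)\ge T'm/4,\qquad \|u_i\|\le T'm,\qquad u_i\le-T'm/8\ \text{ on }[-2\ell,2\ell].
\end{equation}

Now let $\gamma$ be the least nonnegative $\eta$-barrier on $[0,3L]$. Apply \eqref{eq:avg} at each scale $m_i$ with constant $B_1$, taking $E_x$ to be the existence of such a pair centered at $x$ for the load $\eta$. By Markov's inequality, some $x\in[L,2L]$ is framed at $Q/2$ or more scales with probability at least $0.99$. Move it to the origin, and let $\eta'$ be the translated load.

If $f$ is the frame at scale $m_i$, set $u=\min(\gamma,f+u_i)$ and $g=f+g_i$. Since $\|\gamma-f\|\le T'm_i/16$, \eqref{eq:V} shows that $u$ is stable away from $0$ and equals $f+u_i$ on $[-2\ell,2\ell]$. On that interval $T'm_i/32\le\gamma-g\le3T'm_i$, which gives (c). If $\gamma\le AtL$, then $-2T'L\le u\le AtL$. Carrying out the construction in the environment shifted by a suitable horizontal line gives the range in (a).
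\end{proof}

In this setting, put $T=\ceil{C_*B+1}t$. Lemma~\ref{lem:criterion}, applied to $\rho+T\1_{L\Z}$, shows that
\begin{equation}\label{eq:forbid}
\P\bigl(\text{there is an $(\eta'+T\delta_0)$-barrier on $[-L,L]$ with values in $[0,BtL]$}\bigr)<1/2.
\end{equation}
We will contradict this twice.

\begin{lemma}\label{lem:unbounded}
The function $W$ is unbounded.
\end{lemma}

\begin{proof}
Suppose $W\le t$ for some integer $t$. Let $q$ be the line on $[-\ell,\ell]$ fitted to
\[
F(z)=(1-\rho)(z^2-\ell^2/2)-(T+Bt)|z|,
\]
with $\eta^*+(T+Bt)\delta_0+Dq=1$. Let $E(\eta^*)=\{\|q-F\|\le\ell^{7/4}\}$. Since $\rho<1$, we can fix $\ell$ so large that this event has probability at least $1-e^{-B}$ and implies $q(\pm\ell)\ge Bt\ell$, $q(0)\le-Bt\ell$, and $\|q\|\le\ell^2$.

For each triple from Lemma~\ref{lem:ties}, put $u'=\min(u,g+q)$, with $q$ built in $\theta_g\omega$. This function is stable at the interior sites with $|z|\ge\ell$, and it satisfies $\eta'+T\delta_0+Du'\le1$ for $|z|<\ell$. Resample the marks in the columns $|z|<\ell$. Each $u'$ becomes an $(\eta'+T\delta_0)$-barrier with probability at least $(\lambda/(1+\lambda))^{2\ell}$. For large $Q$, the functions $u'$ are nonnegative and, by (c), use disjoint sets of marks. So one of them succeeds with probability close to $1$, contradicting \eqref{eq:forbid}.
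\end{proof}

\subsection{Convex barriers}
The cost of the last argument grows with $t$. We now build a strongly convex barrier at a cost that does not.

In the rest of this section, $J$ is a large absolute constant, $k=\ceil{\exp(J^{1.1})}$, and $t\to\infty$ with $J$ and $Q$ fixed. Every line we use has length $O(m)$ and mean $O(tm)$, so it is within $o(tm)$ of its mean with probability $1-o(1)$. By Lemma~\ref{lem:line}, we may therefore translate a region, add an affine function to its heights, or replace one flat load by another. Doing so moves barriers by $o(tm)$ and changes probabilities by $o(1)$. We call this \emph{affine invariance}.

\begin{lemma}\label{lem:convex}
There is $K_J$ such that the following holds if $W(K_Jm)\le t\le3w(m)$ and $t$ is large. For some even $\ell\in[m,K_Jm]$ and some $d\in[k^{0.9},k^2]$, with probability at least $k^{-k}$ there is an $\eta$-barrier on $[-\ell/2,\ell/2]$ within $t\ell$ of $t\ell\bigl(1+d(2z/\ell)^2\bigr)$.
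\end{lemma}

\begin{proof}
Note that $m\to\infty$ with $t$. Put $N=J^2$, $Z=N^{J+3}$, $m_i=\floor{m/N^i}$, $w_i=w(m_i)$, and $S_j=w_0+\dots+w_{j-1}$. Let $j\ge1$ be least with $w_j\le J^{-0.8}S_j$. Then $j\le J$, since otherwise $S_{J+1}\ge(1+J^{-0.8})^Jt/3>(J+1)t$. Write $S=S_j$. We have $S\ge t/3$, and $w_i\ge t/(3J)$ for $i<j$. Let $\mathcal B$ be the set of $\eta$-barriers on $[0,N^2m]$ with values in $[0,tN^2m]$. It is nonempty with probability at least $1/2$.

\emph{Step 1: slopes vary at each scale.} We claim that for a small absolute $c_1$, the following holds with probability at least $0.9$. For every $i<j$, every $\gamma\in\mathcal B$, and every chord of $\gamma$ over an interval $[a,b]$ of length at least $Nm_i$, with slope $v$, there are chords over subintervals of length at least $m_i$ with slopes at least $v+c_1w_i$ and at most $v-c_1w_i$.

Suppose the first kind of chord is missing; the second is treated in the same way. Put $h=h(m_i)$, round $v+c_1w_i$ up to $v'\in c_1w_i\Z$, and let $f(z)=\gamma(z)-v'z$. Then $f$ decreases across every subinterval of length at least $m_i$, and $f(a)-f(b)\le2c_1w_i(b-a)$. The grid $3m_i\Z$ cuts out $n_0\ge(b-a)/(4m_i)$ full blocks of $[a+m_i,b-m_i]$. Along their endpoints, the integers $\floor{2f/h}$ are nonincreasing, with total drop at most $17c_1n_0$. There are at most $Z^C1.1^{n_0}$ choices for the blocks, for $v'$, and for these integers.

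In at least $n_0/2$ blocks there is no drop. On the middle third of such a block, $\gamma$ lies in a prescribed straight strip of height $h/2$. By affine invariance and the minimality of $h(m_i)$, a barrier in that strip exists with probability at most $0.6$. These events are independent. Since $1.1\sqrt{0.6}<0.9$ and $n_0\ge J^2/4\gg\log Z$, a union bound proves the claim.

\emph{Step 2: one bend.} Cut $[0,N^2m]$ into $N$ equal intervals. For any $\gamma\in\mathcal B$, the chord slope drops by at most $c_1t/3$ between some two consecutive intervals, since otherwise $\gamma$ would exceed $tN^2m$. Apply Step~1 for $i=0,\dots,j-1$, lowering the slope in the first interval and raising it in the second. Let $n_1=\ceil{J^{0.6}}m_j$. After subdividing, we find points $P_i=(a_i,\gamma(a_i))$ with $a_1<a_2\le a_3<a_4$ and with $a_2-a_1$ and $a_4-a_3$ in $[n_1,2n_1]$. The slopes $v_-$ of $P_1P_2$ and $v_+$ of $P_3P_4$ satisfy $v_+-v_-\ge c_1S$.

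Such points exist with probability at least $0.4$. Call two points \emph{near} if they differ by at most $m/Z^{10}$ horizontally and $tm/Z^{10}$ vertically. By the pigeonhole principle, there are deterministic $P_1,\dots,P_4$ as above for which the following event $\mathcal A$ has probability at least $p_0=Z^{-C}$: some barrier with values in $[0,tN^2m]$ starts near $P_1$, passes near $P_2$ and $P_3$, and ends near $P_4$.

\emph{Step 3: many bends.} Put $s=c_1S/2$ and $b=a_4-a_1+n_1$, and let $\Theta(z,y)=(z+b,\,y+sz+e)$. Choose $e$ so that the straight segment $\Lambda$ through the midpoints of $P_3P_4$ and $\Theta(P_1P_2)$ has slope $v_+-s/2$. Extend $\Lambda$ to lie over $[a_3,a_2+b]$ and all sites near it. Since $\Theta(P_1P_2)$ has slope at most $v_+-s$, the points $P_3$ and $\Theta P_2$ lie below $\Lambda$, and $P_4$ and $\Theta P_1$ lie above it, each by at least $sn_1/4$.

Let $\mathcal C$ be the event that there is a barrier within $sn_1/8$ of $\Lambda$. Apply Lemma~\ref{lem:gauss} at scale $m_j$ with $\tau=J^{-0.8}S$, on an interval of length $6n_1$. The height it requires is $O(J^{-0.2}\log J)sn_1$. Hence $\P(\mathcal C^c)\le Ce^{-cJ^{1.2}}+o(1)$.

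For $0\le i<k$, let $\mathcal A_i$ and $\mathcal C_i$ be the events obtained by applying $\Theta^i$ to the regions defining $\mathcal A$ and $\mathcal C$, with tolerances enlarged by $o(tm)$. The $\mathcal A_i$ depend on disjoint columns and have probability at least $p_0/2$. The event $\mathcal C_i$ shares columns only with $\mathcal A_i$ and $\mathcal A_{i+1}$. Given all the $\mathcal A$'s, it therefore fails with probability at most $4\P(\mathcal C_i^c)/p_0^2\le1/(2k)$. So all these events occur with probability at least $\frac12(p_0/2)^k\ge2k^{-k}$.

When they do, cut the barrier from $\mathcal C_i$ at the points where its two neighbors pass near $\Theta^iP_3$ and $\Theta^{i+1}P_2$. The inequalities above show that the pieces glue into one barrier. The map $\Theta$ preserves a parabola with second derivative $s/b$, and the glued barrier is within $Z^Ctm$ of it. Restrict to an interval of even length $\ell\in[kb/2,kb]$. Since $b\ge m/Z$ and $k\gg Z^C$, we have $\ell\ge m$ and $Z^Ctm\le t\ell/2$. The parabola dips below its chord by $s\ell^2/(8b)\in[k^{0.9}t\ell,k^2t\ell]$. Affine invariance completes the proof.
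\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $Q=100k^k$ and $K=3B^QK_J$. Suppose that $W(Km)\le2W(m)$ for arbitrarily large $m$. Put $t=\ceil{2W(m)}$, which tends to infinity by Lemma~\ref{lem:unbounded}. Replace $m$ by a scale at which $W(m)$ is attained, so that $W(Km)\le t\le3w(m)$. Take $\ell$ and $d$ from Lemma~\ref{lem:convex}, and let $p\ge k^{-k}$ be the probability of its event.

\emph{The local event.} Let $y=\ceil{k^{0.7}}t\ell$, and let $e$ be the line on $[-2\ell,2\ell]$ with mean $4y|z|/\ell-6y$. Let $E(\eta^*)$ be the event that $\|e-\bar e\|\le y/2$ and that $\theta_e\omega$ has the following property. Given its columns $|z|\ge\ell$, each of $[-2\ell,0]$ and $[0,2\ell]$ has an $\eta^*$-barrier with values in $[0,y]$ with conditional probability at least $1-p/100$.

By Lemma~\ref{lem:gauss} with $s=\ceil{k^{0.6}}$, the unconditional failure probabilities are at most $Ce^{-ck^{1.2}}$, which is much smaller than $p$. Markov's inequality gives $\P(E(\eta^*))\ge1-e^{-B}$. Take the triples from Lemma~\ref{lem:ties}, as functions of $\omega$. Form $\tilde\omega$ by resampling the columns $|z|<\ell$ entirely. We will produce in $\tilde\omega$ the barrier forbidden by \eqref{eq:forbid}.

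\emph{Two connecting barriers.} Fix a triple, and let $\beta=g+e$, with $e$ built in $\theta_g\omega$. Away from $0$ we have $\eta'+D\beta=\eta^*$, so on each side of $0$ the flows of $\beta$ are within $2$ of a constant. Continue $\beta|_{[-2\ell,-\ell]}$ in $\tilde\omega$, with the same flows, to a line $\beta^-$ on $[-2\ell,0]$. Continue $\beta|_{[\ell,2\ell]}$ leftward in $\tilde\omega$ to a function $\beta^+$ on $[0,2\ell]$, at each site taking the least height that gives the same flow as $\beta$.

Apply Lemma~\ref{lem:uniform} on $[-\ell,0]$ and $[0,\ell]$ in both environments. With probability $1-o(1)$, for all triples, the functions $\beta$, $\beta^-$, and $\beta^+$ are within $Ct\ell$ on $[-\ell,\ell]$ of a common function that is affine on each side of $0$ and has slope change $O(y/\ell)$. In particular they are positive.

When positive, the heights of $\beta^+$ are successive stopping times for the resampled columns, so the environment above them has the original law. (Formally, stop the continuation if it would turn negative.) The same holds for $\beta^-$ by Lemma~\ref{lem:line}. By the definition of $E(\eta^*)$, given $\omega$ and except with probability $p/50$, there are $\eta'$-barriers $u^\pm$ in $\tilde\omega$ with $\beta^\pm\le u^\pm\le\beta^\pm+y$. They lie above $u$ at $\pm2\ell$ and below $u$ on $[-\ell,\ell]$. On $[-\ell/2,\ell/2]$ they are within $Cy$ of an affine function $F$ determined by $\omega$.

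\emph{The convex barrier.} In $\tilde\omega$, let $q$ be the line on $[-\ell/2,\ell/2]$ fitted to $F(z)-T|z|-dt\ell/2$, with $\eta'+T\delta_0+Dq=\eta$. Given $\omega$, the event of Lemma~\ref{lem:convex} occurs in $\theta_q\tilde\omega$ with probability $p$. Since $dt\ell\gg y+T\ell$, it gives an $(\eta'+T\delta_0)$-barrier that lies above $u^\pm$ at $\pm\ell/2$ and below both at $0$. This barrier, the two $u^\pm$, and the restrictions of $u$ to $[-L,-\ell]$ and $[\ell,L]$ glue to a barrier as in \eqref{eq:forbid}.

\emph{Counting.} By Lemma~\ref{lem:ties}(c), with probability $1-o(1)$ the lines $q$ of two triples are separated by more than $(d+2)t\ell$. The event for the lower triple is then determined by the environment below the upper line. So the convex-barrier events have pairwise covariances $o(1)$ given $\omega$. By Chebyshev's inequality, at least $Qp/4$ of them occur, except with probability $8/(Qp)+o(1)\le0.08+o(1)$. By Markov's inequality, fewer than $Qp/4$ triples lack $u^\pm$, except with probability $0.04$. Thus the event in \eqref{eq:forbid} has probability at least $0.9\cdot0.88-o(1)$, a contradiction.
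\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on $c$ and $C$ may depend on $\lambda$, but all exponents are absolute. By Proposition~\ref{prop:growth}, $W(m)\ge cm^{\kappa_0}$ with $\kappa_0=\log2/\log K$.

\subsection{Choice of scales}
Let $r$ be a large even integer and $i_0=\ceil{21/\kappa_0}$. There is $i\in[i_0,1000i_0)$ with
\[
W(r^{1000(i+1)})\le r^{996}W(r^{1000i}),
\]
since otherwise $W(m)\ge m^{0.995}$ at $m=r^{10^6i_0}$, contrary to Proposition~\ref{prop:rate}. Define
\[
k=r^{1000i-2},\quad M=r^{1002}k/2,\quad y=4r^{1007}k,\quad \tau=W(r^2k),\quad H=\floor{\tau k/r^3},\quad R=r\tau k.
\]
These numbers are all bounded by an absolute power of $r$, and $\tau\ge r^{20000}$. By Proposition~\ref{prop:growth}, $\tau=w(\ell)$ for some $\ell\in[r^2k/K,r^2k]$.

Call a configuration $\sigma$ \emph{regular} on an interval if, for every subinterval $V$ and every $x\in V$,
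\[
\ip{G_V(x,\cdot),\sigma-\rho}\ge
\begin{cases}
-R&\text{if }|V|<2k,\\
-HM^2/k^2&\text{if }V=[x-M+1,x+M-1].
\end{cases}
\]
We have $h(2k)\le2\tau k$ and $h(2M)\le2r^{996}\tau M$. By \eqref{eq:deficit} and Lemma~\ref{lem:product},
\begin{equation}\label{eq:regular}
\pi_n(\sigma\text{ is not regular on }[1,n])\le Cn^7e^{-cr}.
\end{equation}

\subsection{Distinct barriers are far apart}
The \emph{grid points} of an interval $I$ are its points in $\min I+k\Z$.

\begin{lemma}\label{lem:fat}
Let $\sigma$ be a fixed configuration that is regular on an interval $I$ of length $y/4$. The probability that some nonnegative $\sigma$-barrier on $I$ is at most $H$ at every grid point is at most $e^{-r}$.
\end{lemma}

\begin{proof}
The interval contains $r^4$ disjoint blocks of length $2M$ centered at grid points. The tent function $(M-|z|)_+$ is a positive combination of translates of $(k-|z|)_+$ by multiples of $k$. By regularity, each block therefore contains an interval $[x-k,x+k]$, with $x$ a grid point, for which
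\[
\sum_z(k-|z-x|)_+(\sigma(z)-\rho)\ge-H.
\]
By independence, it suffices to show that with probability at least $r^{-3}$, no nonnegative $\sigma$-barrier on this interval is at most $H$ at $x$. Suppose otherwise, and take $x=0$.

Let $\Psi$ vanish at $\pm k$ and satisfy $\frac12\Delta\Psi=\sigma-\rho$. Then $\Psi(0)\le H$, and by regularity $\Psi$ exceeds each of its chords by at most $R$. So its greatest convex minorant $\Gamma$ satisfies $0\le\Psi-\Gamma\le R$. Choose $s\in[0,1]$ so that $F=\Psi-s\Gamma$ has $F(0)\in[0,H]$. Then $(1-s)|\Gamma(0)|\le R$, and convexity gives $(1-s)\|\Gamma\|\le2R$. Hence
\[
F(\pm k)=0,\qquad F(0)\le H,\qquad\|F\|\le2R,\qquad\rho+\tfrac12\Delta F\le\sigma.
\]

Put $a_j=\tau\ell/4-4Hj^2$. For $0\le j\le\ceil{\ell/k}$, translate $\sigma$ and $F$ to $[(j-1)k,(j+1)k]$. Add to $F$ the affine function with endpoint values $a_{j\pm1}+H$, and fit a line to the sum. The line is within $H$ of its target except with probability $2e^{-c\tau/r^8}$. By Lemma~\ref{lem:line} and our supposition, with probability at least $1-2r^{-3}$ there is an $\eta$-barrier $u_j$ on this interval with
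\[
u_j((j\pm1)k)\ge a_{j\pm1},\qquad u_j(jk)\le a_j,\qquad u_j\ge a_{j+1}-2R\ge0.
\]
By Lemma~\ref{lem:stack}, each $[jk,(j+1)k]$ also has an $\eta$-barrier with values in $[\tau\ell/2,3\tau\ell/4]$, except with probability $Ce^{-cr^2}$. Since $\ell\le r^2k$, all these barriers exist with probability greater than $1/2$. They glue to an $\eta$-barrier on $[0,\ell]$ with values in $[0,3\tau\ell/4]$. This contradicts $h(\ell)=\tau\ell$.
\end{proof}

\subsection{Most sites start short avalanches}
Let $A=r^{3000}H$. Call $x$ \emph{fragile} in an environment if there is an $\eta$-barrier $u$ on $I_x=[x-y-1,x+y+1]$ such that:
\begin{enumerate}[(i)]
\item $u$ takes values in $[A,2A]$ and is the least nonnegative $\eta$-barrier with its endpoint values;
\item the configuration $\eta+Du$ is regular on $[x-y,x+y]$;
\item no nonnegative $(\eta+\delta_x)$-barrier on $I_x$ agrees with $u$ at all sites $z$ with $|z-x|\ge y$.
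\end{enumerate}
This event concerns all endpoint values at once, so it does not matter which ones the rest of the system selects.

\begin{lemma}\label{lem:fragile}
Each site is fragile with probability at most $1/r$.
\end{lemma}

\begin{proof}
Put $T=\floor{A/(8y)}\ge\tau$. For $1\le j\le T$, let $g_j$ be the line on $I_x$ with anchor $0$, flow $j$ to the left of $x$, and flow $0$ to the right. Then $Dg_j=-j\delta_x$ and $0\le g_1\le\dots\le g_T$. Let $\mathcal J$ be the set of $j$ for which $x$ is fragile in $\theta_{g_j}\omega$. By Lemma~\ref{lem:line}, the probability we want is $\E|\mathcal J|/T$. For $j\in\mathcal J$, choose a witness $u_j$. Then $U_j=g_j+u_j$ is an $(\eta+j\delta_x)$-barrier in $\omega$.

Except with probability $2e^{-cT}$, we have $g_T\le A$. Assume this, so that $g_T\le U_j\le3A$ for all $j\in\mathcal J$. We claim that any two of the $U_j$ are strictly ordered on at least one of the four intervals
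\[
[x-y,x-3y/4],\quad[x-y/4,x],\quad[x,x+y/4],\quad[x+3y/4,x+y].
\]
If $U_j\le U_{j'}$ at two sites of $[x,x+y]$, then the same holds between them. Otherwise, taking the minimum there would contradict (i) for $u_j$. The same is true on $[x-y,x]$ and with $j,j'$ exchanged. So if $j<j'$ and the claim fails, then $U_j=U_{j'}$ wherever $y/4\le|z-x|\le3y/4$. Replacing $U_j$ by $U_{j'}$ on $[x-y/4,x+y/4]$ then contradicts (iii) for $u_j$. This proves the claim.

Next fix $j$ and endpoint values in $[A,2A]$. The least nonnegative barrier $u$ in $\theta_{g_j}\omega$ with these values is a stabilizing odometer. The environment strictly above it is therefore independent of it and has the original law. Suppose $\sigma=\eta+Du$ is regular. A barrier strictly above $g_j+u$ on one of the four intervals differs from it by a positive $\sigma$-barrier in this environment. By Lemma~\ref{lem:fat}, except with probability $4e^{-r}$, every such difference exceeds $H$ at a grid point. By a union bound, this holds for all $j$ and all endpoint values except with probability $Ce^{-cr}$.

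Each of the four intervals has $r^{1007}+1$ grid points. Summing heights over them shows that a strictly ordered family of the $U_j$ has at most $1+3A(r^{1007}+1)/H\le r^{4008}$ members. Assign to each $j\in\mathcal J$ the lengths of the longest chains ending at $U_j$ in the four orders. By the claim, this assignment is injective. Hence $|\mathcal J|\le r^{16032}$, and $\E|\mathcal J|/T\le r^{16032}/\tau+Ce^{-cr}\le1/r$.
\end{proof}

Let $\psi_x(\sigma)$ be the probability, given $\sigma$, that $X^x>y$. If $I_x$ contains no sink, this depends only on $\sigma|_{I_x}$.

\begin{prop}\label{prop:most}
Let $b=3ry$ and $L\ge b^{100}$. Then
\[
\E_{\pi_{L-1}}\Bigl(\frac1L\sum_x\psi_x(\sigma)-Cr^{-1/4}\Bigr)_+\le Ce^{-cL^{0.1}}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:track} to the stationary barrier $\gamma$ at scale $b$, with $B=r^{1/4}$ and $t=\ceil{w(7b)}$. Lemma~\ref{lem:gauss}, used at scale $r^2k$, gives $h(7b)\le r^{2020}\tau k$. Hence $Btb\le A/4$.

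Let $e$ be the horizontal line on $[x-2b,x+2b]$ with mean $-3A/2$. Let $E_x$ be the event that $\|e-\bar e\|\le A/4$ and at most $r^{-1/4}b$ sites of $[x,x+b-1]$ are fragile in $\theta_e\omega$. Each residue class modulo $3y$ contains $r$ of these sites, and they are fragile independently. By Lemma~\ref{lem:fragile}, the probability that $j$ or more of them are fragile is at most $1/j!$. Thus $\P(E_x)\ge1-e^{-B}$, as required.

The points $x_i$ divide $[1,L-1]$ into $N$ blocks. By Lemma~\ref{lem:product} and \eqref{eq:regular}, the probability that $\sigma$ fails to be regular on more than $r^{-1/4}N$ of them is at most
\[
L\,(4b+2)^N\bigl(Cb^7e^{-cr}\bigr)^{r^{-1/4}N}\le e^{-N}.
\]
So except with probability $Ce^{-cL^{0.1}}$, all but $Cr^{-1/4}L$ sites $x$ have the following properties. The interval $I_x$ lies in a block on which $\sigma$ is regular, the left end of that block has a frame $f$, and $x$ is not fragile in $\theta_{f+e}\omega$.

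For such $x$, the function $u=\gamma-f-e$ takes values in $[A,2A]$ and satisfies (ii). Recall that $\gamma=\gamma_0-g_0$, where $\gamma_0\ge L-1\ge2A$ on $[1,L-1]$. The line $g_0+f+e=\gamma_0-u$ is therefore nonnegative on $I_x$, and the minimality of $\gamma_0$ gives (i). Hence (iii) fails. Inserting the resulting barrier into $\gamma_0$ and using least action, we see that adding a particle at $x$ causes no new jump from $x\pm y$. Thus $X^x\le y$ when the avalanche is run with the unused instructions. Conditioning on $\sigma$ and applying Jensen's inequality completes the proof.
\end{proof}

\subsection{Moving the source}

\begin{lemma}\label{lem:shift}
There is an absolute $\kappa_1\in(0,1/2]$ such that the marginals of $\pi_{[0,n]}$ and $\pi_{[1,n]}$ on $[\sqrt n/4,n]$ are within $Cn^{-\kappa_1}$ in total variation.
\end{lemma}

\begin{proof}
Let $\sigma_a$ be the stabilization of $\1_{[1,n]}+a\delta_1$ on $[1,n]$. This is the stationary chain driven at site $1$. Choose $r$ of order a small absolute power of $n$, so that $y\le\sqrt n/8$. If an avalanche reaches $[\sqrt n/4,n]$, its jump counts form a positive barrier on $[2,2+y/4]$ for the load given by the preceding configuration. By \eqref{eq:regular} and Lemma~\ref{lem:fat}, outside an event of probability $Ce^{-cr}$ it then makes more than $H$ jumps from some grid point. Each site makes at most $2$ jumps on average, by \ref{F:mean}. So a given avalanche reaches $[\sqrt n/4,n]$ with probability at most $1/r$.

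Let $F(a)$ be $a$ minus the number of particles that have left through $0$ in producing $\sigma_a$. We claim that the oscillation of $F$ over $T\le n$ consecutive steps has mean at most $C\sqrt T$. Count jumps from the start of this window, and put $Y=\ceil{\sqrt T}$. The net flow across the edge $(z,z+1)$ differs from the change in $F$ by at most $z$. The sum of these flows over $0\le z<Y$ is the number of added particles, minus the left jumps from $Y$, plus the signed count of jumps from $[1,Y-1]$. The last term is a martingale with expected quadratic variation at most $2TY$, by \ref{F:mean}. By Doob's inequality, the mean oscillation is at most $C(Y+T/Y+\sqrt{T/Y})$, proving the claim.

Now stabilize $\1_{[0,n]}+j\delta_0$ on $[0,n]$, which gives a sample from $\pi_{[0,n]}$. By \ref{F:restrict}, its restriction to $[1,n]$ is $\sigma_{a_j}$, where $a_j$ counts the right jumps from $0$. Let $\Lambda(a)$ be the number of left instructions at $0$ before its $(a+1)$st right instruction, with $\Lambda(-1)=0$. This is a random walk with steps of mean $1$, independent of the chain $(\sigma_a)$. Counting particles at $0$ shows that if $a_j=a$, then
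\[
\Lambda(a-1)+F(a)-1\le j\le\Lambda(a)+F(a).
\]
Since $F\ge-n$, it follows that $a_j\le(1+o(1))j$ almost surely. It also follows that the number of $j$ with $a_j$ in a window of $T$ consecutive values is at most $2$, plus the increment of $\Lambda$, plus the oscillation of $F$ over the window.

Let $E$ be an event depending on the sites in $[\sqrt n/4,n]$. It holds at some time in a given window with probability at most $\pi_{[1,n]}(E)+T/r$. Averaging over a long range of $j$ gives
\[
\pi_{[0,n]}(E)\le\pi_{[1,n]}(E)+T/r+C/\sqrt T.
\]
Take $T=\ceil{r^{2/3}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m$ is large and $m\le n$. Put $L=\floor{n^{\kappa_1/2}}$. Choose $r$ of order a small absolute power of $m$, so that $b^{100}\le m^{\kappa_1/2}$. Then $y<m$ and $L\ge b^{100}$. Write $\phi(z)=\P_{\pi_n}(X^z>y)$, and let $J$ be an interval of $L-1$ sites containing $x$. By Proposition~\ref{prop:most} and Lemma~\ref{lem:product},
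\[
\frac1L\sum_{z\in J}\phi(z)\le Cr^{-1/4}+\frac{2y+2}{L}+C(n+1)^4e^{-cL^{0.1}}\le Cr^{-1/4}.
\]
By Lemma~\ref{lem:shift} and its reflection, both $\pi_{[1,n]}$ and $\pi_{[0,n-1]}$ are within $Cn^{-\kappa_1}$ of $\pi_{[0,n]}$ on the sites within distance $y+2$ of $J$. Hence $|\phi(z+1)-\phi(z)|\le Cn^{-\kappa_1}$ on $J$. It follows that
\[
\P_{\pi_n}(X^x\ge m)\le\phi(x)\le Cr^{-1/4}+CLn^{-\kappa_1}\le Cm^{-\kappa}
\]
for an absolute $\kappa\in(0,1/2]$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:fluct} and~\ref{thm:remix}}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Add a particle at the middle site of $J$ and stabilize, obtaining $\sigma'\sim\pi_n$. By Theorem~\ref{thm:main}, $|\sigma'(J)|=|\sigma(J)|+1$ except with probability $Cm^{-\kappa}$. Hence for every $j$,
\[
\P\bigl(|\sigma(J)|\le j\bigr)=\P\bigl(|\sigma'(J)|\le j\bigr)\le\P\bigl(|\sigma(J)|\le j-1\bigr)+Cm^{-\kappa}.
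\]
This is the first claim. For $J=[1,n]$ and large $n$, it shows that $|\sigma|$ is at distance at least $cn^\kappa$ from its mean with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remix}]
We may assume that $n$ is large. By Theorem~\ref{thm:main}, a stationary avalanche started at distance $d\ge\sqrt n$ from the nearer sink loses a particle with probability at most $Cd^{-\kappa}$. Under central or uniform driving, each step therefore loses a particle with probability at most $Cn^{-\kappa}$. So $|\sigma_t|=|\sigma|+t$ except with probability $Ctn^{-\kappa}$. On the other hand, for each $\sigma$, the configurations with $|\sigma|+t$ particles have $\pi_n$-measure at most $Cn^{-\kappa}$ by Theorem~\ref{thm:fluct}. Testing the total variation distance on this set proves the theorem.
\end{proof}

\end{document}
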